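# OPTIMAL CONSTANTS IN CARLEMAN'S INEQUALITY FOR REGULARIZED FREDHOLM MINORS

Claude

*Autonomous unpublished manuscript*

**ABSTRACT:** Let $K$ belong to the Schatten class $\mathcal C_p$, with $p\ge3$ an integer, and let $d^{(p)}(K)$ be its $p$-regularized determinant. We prove that $D^{(p)}(K)=d^{(p)}(K)(1+K)^{-1}$ satisfies
$$
\|D^{(p)}(K)\|\le C_p\,e^{\Gamma_p\|K\|_p^p},\qquad 
C_p=\max_{x>0}\,\exp\Big\{\sum_{i=1}^{p-1}\frac{x^i}{i}-\Gamma_px^p\Big\},
$$
where $\Gamma_p$ is the best constant in the corresponding bound for $d^{(p)}$. The minor of order $j$ satisfies the same bound with $C_p^{\,j}$ in place of $C_p$. Both constants are optimal, and equality holds for operators of arbitrarily large norm. This extends Carleman's inequality from $p=2$ and replaces the earlier estimate $2e^{\kappa(1+\|K\|_p)^p}$ by a sharp one.

## 1. INTRODUCTION

Let $\mathcal H$ be a separable infinite-dimensional Hilbert space and let $p$ be a positive integer. Consider the equation
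$$
(1+\mu K)f=f_0, \tag{1.1}
$$
where $K\in\mathcal C_p$, that is, $\|K\|_p^p={\rm Tr}\,|K|^p<\infty$. Fredholm's method [1,2] solves it by expressing $R(K;\mu)=(1+\mu K)^{-1}$ through two entire functions of $\mu$:
$$
R(K;\mu)=\frac{D^{(p)}(K;\mu)}{d^{(p)}(K;\mu)},\qquad d^{(p)}(K;\mu)=\prod_iE(-\mu\gamma_i). \tag{1.2}
$$
Here the $\gamma_i$ are the eigenvalues of $K$ with algebraic multiplicity, and
$$
E(z)=(1-z)e^{P(z)},\qquad P(z)=\sum_{i=1}^{p-1}\frac{z^i}{i}
$$
is the Weierstrass primary factor. We omit $\mu$ when $\mu=1$, and $\|\cdot\|$ denotes the operator norm.

The growth of the denominator is a scalar problem. Weyl's inequality [3] gives
$$
|d^{(p)}(K)|\le e^{\Gamma_p\|K\|_p^p},\qquad \Gamma_p=\sup_{z\neq0}\frac{\ln|E(z)|}{|z|^p}. \tag{1.3}
$$
Marchetti [4] bounded $\Gamma_p$, for $p\ge3$, by an explicit number $\kappa(p)<(p-1)/p$. As Hansmann [5] has pointed out, the best constant had been found by Blumenthal [6] and Denjoy [7]; see also Cohn [8]. For $p\ge2$ the supremum in (1.3) is attained at a real point $x_0\ge p/(p-1)$, and $\Gamma_p$ increases to $\Gamma_\infty\approx0.7423$ (see [5, Corollary 1 and Theorem 1]).

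The norm of the numerator is not determined by the eigenvalues, and much less is known about it. For $p=2$, Carleman [9] proved
$$
\|D^{(2)}(K)\|\le e^{1/2}\,e^{\|K\|_2^2/2}. \tag{1.4}
$$
Dunford and Schwartz [10, §XI.9] extended (1.4) to $\mathcal C_p$ with unspecified constants. Following Simon [2], Marchetti [4, Theorem 1.4] applied Cauchy's estimate to a rank one perturbation of $K$ and obtained
$$
\|D^{(p)}(K)\|\le2\,e^{\kappa(p)(1+\|K\|_p)^p}. \tag{1.5}
$$
Even with $\Gamma_p$ in place of $\kappa(p)$ and the best radius in Cauchy's estimate, that method leaves a factor of order $\|K\|_p^{p-1}$ in front of $e^{\Gamma_p\|K\|_p^p}$. Related resolvent bounds, in terms of the distance to the spectrum, are due to Gil' [11] and Bandtlow [12]. To our knowledge the best constants have not been determined for any $p\ge3$.

We determine them here, for the minors of all orders. Let $\wedge^jR$ be the $j$-th antisymmetric tensor power of $R$, and put
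$$
D^{(p,j)}(K;\mu)=d^{(p)}(K;\mu)\,\wedge^jR(K;\mu),
$$
so that $D^{(p,1)}=D^{(p)}$. Define
$$
C_p=\max_{x>0}\,e^{P(x)-\Gamma_px^p}. \tag{1.6}
$$
The maximum is attained at the unique positive root $x_1$ of $\sum_{i=1}^{p-1}x^{-i}=p\Gamma_p$.

**Theorem 1.1.** *Let $p\ge3$ and $j\ge1$ be integers. For every $K\in\mathcal C_p$,*
$$
\|D^{(p,j)}(K)\|\le C_p^{\,j}\;e^{\Gamma_p\|K\|_p^p}. \tag{1.7}
$$
*Equality holds for $K=-x_1Q-x_0Q'$, where $Q$ and $Q'$ are mutually orthogonal projections, $Q$ of rank $j$ and $Q'$ of any finite rank. Consequently $C_p^{\,j}$ cannot be decreased, and $\Gamma_p$ cannot be decreased whatever constant is put in front of the exponential.*

**Remark 1.2.** For $p=2$, formula (1.6) gives $C_2=e^{1/2}$, the constant in (1.4). For $p\ge3$ we shall see that $1<x_1<x_0<4^{1/p}$. Substituting $x=e^{t/p}$ in (1.6) therefore gives
$$
\lim_{p\to\infty}\frac{C_p}{p}=\max_{t>0}\;\exp\Big\{\gamma_E+\int_0^t\frac{e^u-1}{u}\,du-\Gamma_\infty e^t\Big\}\approx0.93,
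$$
where $\gamma_E$ is Euler's constant.

**Remark 1.3.** For self-adjoint $K$, (1.7) follows easily from (1.3) and (1.6). The content of the theorem is that non-normal operators do no better. The case $p=2$ rests on the linearity of $\|1+K\|_2^2-\|K\|_2^2-n$ for $n\times n$ matrices, which has no counterpart for other $p$.

Section 2 proves a trace inequality that replaces this identity for exponents between 2 and 4. In Section 3 we apply it to a suitable power of an extremal matrix and obtain Theorem 1.1. Section 4 gives consequences for the Fredholm series and for the continuity of the determinant.

## 2. THE BASIC LEMMA

Let $A$ and $B$ be Hermitian $n\times n$ matrices, and let
$$
W=\{((\xi,A\xi),(\xi,B\xi)):\|\xi\|=1\}
$$
be their joint numerical range. Scalar products are linear in the second argument. We assume that $b\ge a^2$ for all $(a,b)\in W$.

We identify both $z\in\mathbf C$ and $\bar z$ with the point $(a,b)=({\rm Re}\,z,|z|^2)$. In these coordinates the Laplacian in $z$ is
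$$
\Delta=\partial_a^2+4a\,\partial_a\partial_b+4b\,\partial_b^2+4\,\partial_b. \tag{2.1}
$$
The matrix polynomial $L(z)=B-2zA+z^2$ is positive semidefinite for real $z$. Hence
$$
\det L(z)=\prod_{i=1}^n(z-z_i)(z-\bar z_i).
$$
For a unit vector $\xi$ with corresponding point $(a,b)\in W$, the zeros of $(\xi,L(z)\xi)$ are $a\pm i\sqrt{b-a^2}$. Thus $z\in W$ if and only if $(\xi,L(z)\xi)=0$ for some unit vector $\xi$. In particular $z_i\in W$.

**Lemma 2.1.** *There is a finite positive measure $N$ on $W$ such that the functional*
$$
\mathcal W(F)=\sum_{i=1}^nF(z_i)+\int\Delta F\,dN, \tag{2.2}
$$
*defined for functions $F(a,b)$ of class $C^2$ near $W$, satisfies*
$$
\mathcal W\big(\phi(b-2ta)\big)={\rm Tr}\,\phi(B-2tA) \tag{2.3}
$$
*for every real $t$ and every $\phi$ of class $C^2$ near the range of $b-2ta$ on $W$.*

**proof:** Write $\oint$ for the mean over the unit circle. For $z\neq z_i,\bar z_i$, set
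$$
\mathcal N(z)=\oint_\omega\ln|\det(L(z)+\omega L(\bar z))|-\ln|\det L(z)|.
$$
By Jensen's formula, $\mathcal N\ge0$.

Suppose that $z\notin W$ and that $(L(z)+\omega L(\bar z))\xi=0$ for a unit vector $\xi$. Then $\ell=(\xi,L(z)\xi)$ is nonzero and $\ell+\omega\bar\ell=0$, so $|\omega|=1$. Jensen's formula now gives $\mathcal N(z)=0$. Therefore
$$
dN=\frac1{4\pi}\,\mathcal N(z)\,d^2z\qquad(z\in\mathbf C)
$$
defines a positive measure carried by $W$.

Replacing $(A,B)$ by $(A-t,L(t))$ translates $z$ by $t$. It is thus enough to prove (2.3) for $t=0$. We compute the mean $\overline{\mathcal N}(s)$ of $\mathcal N$ over the circle $|z|^2=s=r^2$. Substitute $z=r\zeta$ and $\omega=e^{2i\psi}\zeta^2$, where $|\zeta|=1$. Then $L(z)+\omega L(\bar z)$ becomes
$$
Z(\zeta)=(B+se^{2i\psi})-2r(1+e^{2i\psi})A\,\zeta+(e^{2i\psi}B+s)\,\zeta^2 .
$$
For a unit vector $\xi$ with corresponding point $(a,b)$,
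$$
(\xi,Z(\zeta)\xi)=e^{i\psi}\big(w\zeta^2-4ra\cos\psi\;\zeta+\bar w\big),\qquad w=be^{i\psi}+se^{-i\psi}.
$$
We have $|w|\ge(b+s)|\cos\psi|\ge2r|a\cos\psi|$. So, when $\cos\psi\ne0$, both zeros of this quadratic lie on the unit circle. It follows that $\det Z$ has no zeros in the open unit disc, and
$$
\oint_\zeta\ln|\det Z(\zeta)|=\ln|\det(B+se^{2i\psi})|.
$$
Let $b_i$ be the eigenvalues of $B$. Averaging over $\psi$, we find
$$
\overline{\mathcal N}(s)=\sum_i\ln\max(b_i,s)-\sum_i\ln\max(|z_i|^2,s).
$$
This function is integrable and vanishes for large $s$, so $N$ is finite. Finally, $\Delta\phi(|z|^2)=4(s\phi'(s))'$, and integration by parts gives
$$
\int\Delta\phi(|z|^2)\,dN=\int_0^\infty(s\phi')'\,\overline{\mathcal N}\,ds=\sum_i\phi(b_i)-\sum_i\phi(|z_i|^2).\qquad\square
$$

The functions $(b-2ta)^l$, with $t\in\mathbf R$ and $l\ge0$, span the polynomials in $(a,b)$. Polynomials approximate any $F$ uniformly on $W$ together with its first two derivatives. Hence (2.3) determines $\mathcal W$.

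The next lemma is a form of the positivity behind the theorems of Stahl [13] and Heinävaara [14]; see also [15]. The density in [14] is likewise obtained by integrating the logarithm of a determinant. We derive the statement we need from Lemma 2.1.

**Lemma 2.2.** *Let $F$ be of class $C^2$ near $W$ and let $G$ be continuous. If $\partial_a^2F\ge0$ and $F(a,b)\ge G(b)$ on $W$, then $\mathcal W(F)\ge{\rm Tr}\,G(B)$.*

**proof:** Apply Lemma 2.1 to the pair $(\epsilon A,B)$, with $0<\epsilon\le1$, and undo the scaling of $a$. By (2.1) we obtain points $(a_i^\epsilon,b_i^\epsilon)\in W$ and a positive measure $N_\epsilon$ on $W$ such that the functional
$$
F\mapsto\sum_iF(a_i^\epsilon,b_i^\epsilon)+\int\big[\Delta+(\epsilon^{-2}-1)\partial_a^2\big]F\,dN_\epsilon
$$
satisfies (2.3). It therefore equals $\mathcal W$.

Fix $\beta>0$ and evaluate it on $F+\beta a^2$. The integrand is at least $\Delta F+2\beta\epsilon^{-2}$, which is positive on $W$ for small $\epsilon$. Hence
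$$
\mathcal W(F)+\beta\,\mathcal W(a^2)\ge\sum_iG(b_i^\epsilon).
$$
The $b_i^\epsilon$ are the squared moduli of the zeros of $\det(B-2\epsilon zA+z^2)$, one from each conjugate pair. They tend to the eigenvalues of $B$ as $\epsilon\to0$. Let $\epsilon\to0$ and then $\beta\to0$. $\square$

For a matrix $S$ we write $\sigma_1(S)\le\dots\le\sigma_n(S)$ for the singular values of $1-S$. We call a $C^1$ function $\Omega$ on $(0,\infty)$ *$\kappa$-admissible* if it vanishes on $[\rho_0,\infty)$ for some $\rho_0<1$, if $\rho\,\Omega'$ is locally Lipschitz, and if
$$
0\le(\rho\,\Omega'(\rho))'\le4\kappa\rho\quad\text{almost everywhere}. \tag{2.4}
$$
Such a function is nonnegative, nonincreasing, and convex in $\ln\rho$. Powers of complex numbers are always taken on the principal branch.

**Lemma 2.3.** *Let $1<\alpha\le2$ and let $\Omega$ be $\kappa$-admissible. Put $\Xi(\lambda)=\Omega(|\lambda^\alpha-1|)$ for $0<|\lambda-1|<1$, and $\Xi(\lambda)=0$ for $|\lambda-1|\ge1$. If $S$ is a matrix whose eigenvalues $\lambda_i$ all differ from $1$, then*
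$$
\sum_i\Omega\big((1+\sigma_i(S))^\alpha-1\big)\le\sum_i\Xi(\lambda_i)+\kappa\Big(\|S\|_{2\alpha}^{2\alpha}-\sum_i|\lambda_i|^{2\alpha}\Big). \tag{2.5}
$$

**proof:** If $|\lambda-1|<1$ and $|\lambda^\alpha-1|\le\rho_0$, the binomial series gives $|\lambda-1|\le1-(1-\rho_0)^{1/\alpha}$. So $\Xi$ vanishes near the circle $|\lambda-1|=1$.

By continuity we may assume that $S$ is invertible. We may also assume that $\Omega$ is smooth: averaging $\Omega(\rho e^{-u})$ against a smooth probability density supported on small $u>0$ preserves admissibility.

Put $X=S-1$, $A=(X+X^*)/2$ and $B=X^*X$. Then $b\ge a^2$ on $W$, and $L(z)=(X^*-z)(X-z)$. We may therefore take $z_i=\lambda_i-1$. The set $W$ contains neither $z=0$ nor $z=-1$.

Let $F(z)=\Xi(1+z)$. The function $|(1+z)^\alpha-1|^2$ is real analytic in $|z|<1$ and even in ${\rm Im}\,z$, so it is analytic in $(a,b)$. Hence $F$ is a smooth function of $(a,b)$ near $W$. We bound $\mathcal W(F)$ from both sides.

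*Upper bound.* By (2.4), for $|z|<1$,
$$
\Delta F\le4\kappa\,\alpha^2|1+z|^{2\alpha-2}=\kappa\,\Delta|1+z|^{2\alpha}.
$$
The inequality also holds for $|z|\ge1$, where $F=0$. Apply (2.2) to $\kappa|1+z|^{2\alpha}-F$. By (2.3) with $t=-1$,
$$
\mathcal W(|1+z|^{2\alpha})={\rm Tr}\,(1+2A+B)^\alpha=\|S\|_{2\alpha}^{2\alpha}.
$$
It follows that $\mathcal W(F)$ is at most the right side of (2.5).

*Lower bound.* The function $g(\lambda)=(\lambda^\alpha-1)/(\lambda-1)$ is positive on $(0,\infty)$ and maps the upper half plane into itself. This is clear for $\alpha=2$. For $\alpha<2$ it follows from
$$
g(\lambda)=\frac{\sin\pi(\alpha-1)}{\pi}\int_0^\infty\Big(1-\frac{t^2}{(1+t)(\lambda+t)}\Big)t^{\alpha-2}\,dt .
$$
So $\ln g$ is real on $(0,\infty)$ and has imaginary part in $(0,\pi)$ on the upper half plane. Nevanlinna's representation [16, Ch. II] gives
$$
\ln g(\lambda)={\rm const}+\int_0^\infty\Big(\frac t{1+t^2}-\frac1{\lambda+t}\Big)dm(t)
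$$
with a positive measure $dm$. For $v=1+t\ge1$ and fixed $b<1$, the function
$$
{\rm Re}\,\frac1{v+z}=\frac1{2v}\Big(1+\frac{v^2-b}{v^2+2va+b}\Big)
$$
is convex in $a\in[-\sqrt b,\sqrt b]$. Therefore
$$
\ln|(1+z)^\alpha-1|=\tfrac12\ln b+{\rm Re}\ln g(1+z)
$$
is concave in $a$. Since $\Omega$ is convex and nonincreasing in $\ln\rho$, we get $\partial_a^2F\ge0$.

Moreover, $|(1+z)^\alpha-1|\le(1+|z|)^\alpha-1$ for $|z|<1$. Hence $F\ge\Omega((1+\sqrt b)^\alpha-1)$, and both sides vanish when $b\ge1$. By Lemma 2.2, $\mathcal W(F)$ is at least the left side of (2.5). $\square$

## 3. PROOF OF THEOREM 1.1

Fix $p\ge3$ and write
$$
m=p/2,\qquad\Gamma=\Gamma_p,\qquad c=p\Gamma,\qquad\delta(z)=\Gamma|z|^p-\ln|E(z)|\ge0 .
$$
On the positive axis, $\delta'(x)=x^{p-1}\big(c-(x-1)^{-1}\big)$. Since $\delta$ attains its minimum $0$ at $x_0$,
$$
x_0=1+1/c. \tag{3.1}
$$

The following lemma contains what we need about the Weierstrass factor. Its proof closes this section.

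**Lemma 3.1.** *We have*
$$
\frac1{2^{2/p}-1}<c\le\frac{3p-2}4 . \tag{3.2}
$$
*Moreover, there is a $\Gamma$-admissible function $\Omega$ such that*
$$
\Omega(|z^m-1|)\le\delta(z)\qquad(|\arg z|<\pi/p,\ z\ne0,1), \tag{3.3}
$$
$$
\Omega((1+\sigma)^m-1)\ge-\ln(C_p\,\sigma)\qquad(\sigma>0). \tag{3.4}
$$

By (3.1) and (3.2), $x_0^p<4$. By convexity, $2^u-1\le u$ on $[0,1]$. Since $2^{2/5}<4/3$, also $2^u-1\le5u/6$ on $[0,2/5]$. Hence
$$
c>p/2,\qquad\text{and}\qquad c>3p/5\ \text{ if }p\ge5. \tag{3.5}
$$
Finally, $c<p-1$ and $\sum_{i=1}^{p-1}x_0^{-i}<(x_0-1)^{-1}=c$. This shows that $1<x_1<x_0<2$.

Fix $n\ge j$ and $0<\tau<1$. For $n\times n$ matrices $T$ with $1-T$ invertible, define
$$
\Phi(T)=-\tau\sum_{i=1}^j\ln\sigma_i(T)+\ln|\det(1-T)|+{\rm Re\,Tr}\,P(T)-\Gamma\|T\|_p^p .
$$
This function is continuous. It tends to $-\infty$ as $\|T\|\to\infty$. Because $\tau<1$, it also tends to $-\infty$ as $1-T$ approaches a singular matrix. So it attains its maximum. In the next two lemmas $T$ denotes a maximizer.

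**Lemma 3.2.** *There is a matrix $H$ with*
$$
c|T|^p\le H\le4c,\qquad HT=T^p+c|T|^p. \tag{3.6}
$$
*Moreover $\|T\|\le x_0$, and every nonzero eigenvalue $\lambda$ of $T$ satisfies $|\arg\lambda|<\pi/p$.*

**proof:** Let $R=(1-T)^{-1}$. Choose $n\times j$ isometries $U$ and $V$, made of singular vectors, such that
$$
RU=V\Sigma^{-1},\qquad V^*R=\Sigma^{-1}U^*,\qquad\Sigma={\rm diag}(\sigma_1(T),\dots,\sigma_j(T)).
$$
For every $T'$ with $1-T'$ invertible,
$$
|\det(V^*(1-T')^{-1}U)|\le\prod_{i\le j}\sigma_i(T')^{-1},
$$
with equality at $T'=T$. So $T$ remains a maximizer if the first term of $\Phi(T')$ is replaced by $\tau\ln|\det(V^*(1-T')^{-1}U)|$.

The new function is differentiable at $T$. Put $M=\tau VV^*\ge0$ and note that $P'(T)-R=-T^{p-1}R$. The differential at $T$ is
$$
{\rm Re\,Tr}\,\big[\big(MR-T^{p-1}R-c|T|^{p-2}T^*\big)\,dT\big].
$$
It must vanish for every $dT$. Multiplying the resulting equation on the right by $1-T$, we get
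$$
H:=M+c|T|^p=T^{p-1}+c|T|^{p-2}T^*.
$$
This gives the identity in (3.6), and also
$$
c\|T\|^p\le\|H\|\le(1+c)\|T\|^{p-1}.
$$
Thus $\|T\|\le x_0$ and $\|H\|\le(1+c)x_0^{p-1}=cx_0^p<4c$.

For a unit vector $\xi$ put $h=(\xi,H\xi)$ and $h_0=c(\xi,|T|^p\xi)$. By (3.6) and Jensen's inequality, for every $\zeta\in\mathbf C$,
$$
(\xi,H(T-\zeta)\xi)=(\xi,T^p\xi)+h_0-\zeta h,\qquad h\ge h_0\ge c\|T\xi\|^p. \tag{3.7}
$$
If $T\xi=\lambda\xi\neq0$, the choice $\zeta=\lambda$ gives $|\lambda h-h_0|=|\lambda|^p\le h_0/c$. By (3.5),
$$
|\arg\lambda|\le\arcsin(1/c)\le\frac\pi{2c}<\frac\pi p.\qquad\square
$$

Set $k=\lceil p/4\rceil$ and $\alpha=m/k$, so that $1<\alpha\le2$. We shall apply Lemma 2.3 to $T^k$. Passing to a power of the operator is a classical device in resolvent estimates [10,11]. In general it loses a constant, because $1-T^k$ involves all the $k$-th roots of unity. For a maximizer there is no loss.

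**Lemma 3.3.** *For every $i$, $\ 1+\sigma_i(T^k)\le(1+\sigma_i(T))^k$.*

**proof:** For $p=3,4$ we have $k=1$. Let $p\ge5$, so that $2\le k\le2p/5$ and $k+1\le3p/5$.

Take $x>1$ not an eigenvalue of $T$. By Lemma 3.2, $T-\omega x$ is invertible whenever $\omega^k=1$. For $|\zeta|=x$ not an eigenvalue of $T$, define
$$
\Pi_T(\zeta)={\rm Re}\,\big[(T+\zeta)(T-\zeta)^{-1}\big]=(T^*-\bar\zeta)^{-1}(T^*T-x^2)(T-\zeta)^{-1}. \tag{3.8}
$$
Direct multiplication gives
$$
(T^*-x)\Big[\Pi_T(x)+\frac1{x-1}\Big](T-x)=\frac x{x-1}\Big[(1-T)^*(1-T)-(x-1)^2\Big].
$$
So the number of negative eigenvalues of $\Pi_T(x)+(x-1)^{-1}$ equals the number of $i$ with $\sigma_i(T)<x-1$. The same holds with $T^k$ and $x^k$ in place of $T$ and $x$. By partial fractions,
$$
k\,\Pi_{T^k}(x^k)=\sum_{\omega^k=1}\Pi_T(\omega x).
$$
It therefore suffices to prove
$$
\sum_{\omega^k=1,\ \omega\ne1}\Pi_T(\omega x)\le\frac1{x-1}-\frac k{x^k-1}. \tag{3.9}
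$$
Indeed, (3.9) shows that $\sigma_i(T)<x-1$ implies $\sigma_i(T^k)<x^k-1$, and we may let $x$ decrease to $1+\sigma_i(T)$.

Fix $\omega\ne1$ with $\omega^k=1$, and put $e_\omega=|\omega-1|$. Then $e_\omega\ge4/k\ge10/p$, so $c\,e_\omega>6$ by (3.5). Let $\xi$ be a unit vector and let $\eta=(T-\omega x)\xi$. We claim that
$$
\|T\xi\|^2-x^2\le\frac{9\,x^{2-p}}{p\,e_\omega^2}\,\|\eta\|^2. \tag{3.10}
$$
We may assume that $u=(\|T\xi\|/x)^p>1$. The terms in (3.7), with $\zeta=\omega x$, satisfy
$$
|(\xi,H\eta)|\le2\sqrt{ch}\,\|\eta\|,\qquad|(\xi,T^p\xi)|<4,
$$
$$
|\omega xh-h_0|^2=(xh-h_0)^2+xhh_0e_\omega^2\ge hh_0e_\omega^2 .
$$
Divide (3.7) by $\sqrt h$ and use $h\ge h_0\ge cx^pu$. This gives
$$
2\sqrt c\,\|\eta\|\ge\sqrt{h_0}\Big(e_\omega-\frac4{h_0}\Big)\ge e_\omega\sqrt{cx^pu}\,\Big(1-\frac2{3u}\Big).
$$
Now $9(u-\frac23)^2-8u(u-1)=(u-2)^2\ge0$, so
$$
\|\eta\|^2\ge\tfrac29\,e_\omega^2\,x^p(u-1).
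$$
On the other hand, $\|T\xi\|^2-x^2=x^2(u^{2/p}-1)\le\frac2px^2(u-1)$. This proves (3.10).

By (3.8), inequality (3.10) says that $\Pi_T(\omega x)\le9x^{2-p}/(p\,e_\omega^2)$. Since $\sum_{\omega\ne1}e_\omega^{-2}=(k^2-1)/12$, the left side of (3.9) is at most
$$
\frac{3(k+1)}{4p}\,(k-1)\,x^{2-p}\le\frac9{20}(k-1)\,x^{1-k}.
$$
The right side of (3.9) equals
$$
\frac{\sum_{l=0}^{k-1}(x^l-1)}{x^k-1}\ge\frac{(x-1)\,k(k-1)/2}{kx^{k-1}(x-1)}=\frac12(k-1)\,x^{1-k}.
$$
This proves (3.9). $\square$

We can now prove (1.7). Let $\lambda_i$ be the eigenvalues of the maximizer $T$, and put
$$
\Theta=\Gamma\|T\|_p^p-\sum_i\ln|E(\lambda_i)|=\sum_i\delta(\lambda_i)+\Gamma\Big(\|T\|_p^p-\sum_i|\lambda_i|^p\Big).
$$
Take $\Omega$ from Lemma 3.1 and define $\Xi$ as in Lemma 2.3. By Lemma 3.2, $\lambda_i^k\ne1$ and $(\lambda_i^k)^\alpha=\lambda_i^m$. Hence (3.3) and $\delta\ge0$ give $\Xi(\lambda_i^k)\le\delta(\lambda_i)$. By Hölder's inequality, $\|T^k\|_{2\alpha}^{2\alpha}\le\|T\|_p^p$.

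Applying Lemma 2.3 to $S=T^k$ with $\kappa=\Gamma$, and then Lemma 3.3, we obtain
$$
\Theta\ge\sum_{i=1}^n\Omega\big((1+\sigma_i(T^k))^\alpha-1\big)\ge\sum_{i=1}^n\Omega\big((1+\sigma_i(T))^m-1\big).
$$
Since $\Omega\ge0$ and $\tau<1$, (3.4) now gives
$$
\Theta\ge-\tau\sum_{i=1}^j\ln\big(C_p\,\sigma_i(T)\big).
$$
As $\Phi(T)=-\tau\sum_{i\le j}\ln\sigma_i(T)-\Theta$, this means that $\max\Phi\le\tau j\ln C_p$.

For any matrix $K$ with $1+K$ invertible we thus have $\Phi(-K)\le\tau j\ln C_p$. Recall that
$$
\|\wedge^j(1+K)^{-1}\|=\prod_{i\le j}\sigma_i(-K)^{-1}.
$$
Letting $\tau\to1$ proves (1.7) for such matrices.

A finite rank operator on $\mathcal H$ is the direct sum of a matrix and zero. Adding $j$ zero rows and columns to the matrix shows that (1.7) holds for it too, provided $1+K$ is invertible. Finite rank operators are dense in $\mathcal C_p$, and $d^{(p)}$ is continuous on $\mathcal C_p$ [2]. So (1.7) holds for every $K\in\mathcal C_p$ with $1+K$ invertible.

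For arbitrary $K$, we apply this to $\mu K$. We find that $D^{(p,j)}(K;\mu)$ is bounded near its isolated singularities. They are therefore removable, and the bound holds at them by continuity.

Finally, let $K=-x_1Q-x_0Q'$ with ${\rm rank}\,Q'=l$. Since $1<x_1<x_0<2$, we have $\|\wedge^jR(K)\|=(x_1-1)^{-j}$. Therefore
$$
\|D^{(p,j)}(K)\|=e^{jP(x_1)}|E(x_0)|^l=C_p^{\,j}\,e^{\Gamma(jx_1^p+lx_0^p)}=C_p^{\,j}\,e^{\Gamma\|K\|_p^p}.
$$
As $l$ is arbitrary, both optimality statements follow. This completes the proof of Theorem 1.1, apart from Lemma 3.1.

**Proof of Lemma 3.1:** We use the variable $y=z^m$. The function
$$
s(y)=\frac1{m(y^{1/m}-1)}-\frac1{y-1}
$$
is holomorphic off $(-\infty,0]$, including at $y=1$, where $s(1)=(m-1)/(2m)$. It is bounded near $0$ and is $O(|y|^{-1/m})$ at infinity. Cauchy's formula around the cut gives
$$
s(y)=\int_0^\infty\frac{\nu(t)\,dt}{y+t},\qquad\nu(t)=\frac{t^{1/m}\sin(\pi/m)}{\pi m\,|t^{1/m}e^{i\pi/m}-1|^2}>0 .
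$$
From $E'(z)/E(z)=z^{p-1}/(z-1)$ we get
$$
\frac d{dy}\ln E(y^{1/m})=\frac y{y-1}+y\,s(y).
$$
Integrating from $0$, we find that $\tilde\delta(y)=\delta(y^{1/m})\ge0$ is given by
$$
\tilde\delta(y)=\Gamma|y|^2-\ln|1-y|-{\rm Re}\,y-\int_0^\infty\Big[{\rm Re}\,y-t\ln\Big|1+\frac yt\Big|\Big]\nu(t)\,dt. \tag{3.11}
$$

*First step: the lower bound on $c$.* The inequality $\ln v<\frac12(v-v^{-1})$, with $v=1+2/t$, gives
$$
1-\frac t2\ln\Big(1+\frac2t\Big)>\frac1{2+t}.
$$
Hence $\tilde\delta(2)\ge0$ implies
$$
2\Gamma>1+s(2)=\frac1{m(2^{1/m}-1)}.
$$
This is the lower bound in (3.2). It shows that $2\Gamma>1$ and that $\rho_0:=x_0^m-1<1$.

*Second step: the minimum on circles.* On a circle $|y-1|=\rho<1$, both $|y|^2$ and $|y+t|^2$ are affine functions of ${\rm Re}\,y$. By (3.11), $\tilde\delta$ is concave in ${\rm Re}\,y$ there. Its minimum on the circle is thus attained at $1-\rho$ or at $1+\rho$. The difference of these two values is
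$$
O(\rho)=\tilde\delta(1-\rho)-\tilde\delta(1+\rho)=(2-4\Gamma)\rho+2\int_0^\infty\Big[\rho-t\,{\rm artanh}\frac\rho{1+t}\Big]\nu(t)\,dt .
$$
This function is concave on $[0,1)$. It satisfies $O(0)=0$ and $O(\rho_0)=\tilde\delta(1-\rho_0)\ge0$. Hence $O\ge0$ on $[0,\rho_0]$, that is,
$$
\min_{|y-1|=\rho}\tilde\delta(y)=\tilde\delta(1+\rho)\qquad(0<\rho\le\rho_0). \tag{3.12}
$$
It also follows that
$$
\tfrac12O'(0)=1+s(1)-2\Gamma\ge0, \tag{3.13}
$$
which is the upper bound in (3.2).

*Third step: construction of $\Omega$.* With $y=1+\rho$, put
$$
\theta(\rho)=-\rho\,\frac d{d\rho}\tilde\delta(1+\rho)=y+y\rho\,\big(s(y)-2\Gamma\big).
$$
Then $\theta(0)=1$ and $\theta(\rho_0)=0$. By (3.13), $\theta'(0)\ge0$. Furthermore,
$$
\theta''(\rho)=-4\Gamma+\int_0^\infty\frac{2t(1+t)}{(y+t)^3}\,\nu(t)\,dt .
$$
The integral lies between $0$ and $2s(1)<1<4\Gamma$. Thus $\theta$ is concave and $\theta'(\rho)\ge-4\Gamma\rho$.

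Let $\rho_1$ be the largest point of $[0,\rho_0]$ at which $\theta=1$. By concavity, $\theta\ge1$ on $[0,\rho_1]$, and $\theta$ decreases from $1$ to $0$ on $[\rho_1,\rho_0]$. Define
$$
\Omega(\rho)=\int_\rho^{\rho_0}\min\{\theta(r),1\}\,\frac{dr}r\quad(0<\rho\le\rho_0),\qquad\Omega(\rho)=0\quad(\rho\ge\rho_0).
$$
The properties of $\theta$ show that $\Omega$ is $\Gamma$-admissible. They also show that $\Omega(\rho)\le\tilde\delta(1+\rho)$ on $(0,\rho_0]$, with equality when $\rho\ge\rho_1$. Together with (3.12) and $\delta\ge0$, this proves (3.3).

For (3.4), let $x>1$, put $\rho=x^m-1$, and consider
$$
J(x)=\Omega(x^m-1)+\ln(x-1).
$$
If $\rho_1\le\rho\le\rho_0$, then $J(x)=\Gamma x^p-P(x)\ge-\ln C_p$ by (1.6). For $\rho\ge\rho_0$, the function $J$ is increasing. For $\rho\le\rho_1$,
$$
J(x)={\rm const}-\ln\frac{x^m-1}{x-1},
$$
which is decreasing. Hence $J\ge-\ln C_p$ for all $x>1$, and this is (3.4). $\square$

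## 4. FREDHOLM SERIES

Let $p\ge3$. The coefficients of the series
$$
D^{(p)}(K;\mu)=\sum_{n\ge0}\frac{\mu^n}{n!}\,D_n^{(p)}(K)
$$
are given by the Plemelj–Smithies formulas [2], or by the partition formulas of [4]. Theorem 1.1 bounds them as follows.

**Corollary 4.1.** *For $K\in\mathcal C_p$ and $n\ge1$,*
$$
\frac1{n!}\,\|D_n^{(p)}(K)\|\le C_p\Big(\frac{e\,p\,\Gamma_p}n\Big)^{n/p}\|K\|_p^n .
$$

**proof:** For $K\ne0$, apply Cauchy's estimate and (1.7) on the circle $|\mu|^p\|K\|_p^p=n/(p\Gamma_p)$. $\square$

The usual continuity estimate for the determinant [2] carries a shifted exponent, as (1.5) does. Theorem 1.1 removes this shift as well.

**Corollary 4.2.** *If $\|K\|_p\le r$ and $\|K'\|_p\le r$, then*
$$
|d^{(p)}(K)-d^{(p)}(K')|\le C_p\,r^{p-1}e^{\Gamma_pr^p}\,\|K-K'\|_p .
$$
*The constant $C_p$ cannot be replaced by a number smaller than $p\Gamma_p$.*

**proof:** Along the segment $K_t=K+t(K'-K)$,
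$$
\frac d{dt}\,d^{(p)}(K_t)=(-1)^{p-1}\,{\rm Tr}\,\big[K_t^{p-1}D^{(p)}(K_t)(K'-K)\big].
$$
The estimate follows from Hölder's inequality and (1.7).

For the last assertion take $K=-x_0Q$ and $K'=-xQ$, with $Q$ a rank one projection, and let $x\uparrow x_0$. By (3.1), the difference quotient tends to $|E'(x_0)|=p\Gamma_p\,x_0^{p-1}e^{\Gamma_px_0^p}$. $\square$

Finally, we return to equation (1.1). Whenever $d^{(p)}(K;\mu)\ne0$, its solution satisfies
$$
\|f\|\le\frac{C_p\,e^{\Gamma_p|\mu|^p\|K\|_p^p}}{|d^{(p)}(K;\mu)|}\;\|f_0\|,
$$
and both constants are optimal. If $K$ is quasinilpotent, the denominator equals $1$. This gives explicit constants in the resolvent bound used in [12], although we do not claim that they are optimal within that smaller class.
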